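\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fn}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
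\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[On non-commutative discrete Painlev\'e systems]{On non-commutative discrete Painlev\'e systems:\\ from matrix pairs to spaces of initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct spaces of initial conditions for the $N\times N$ matrix analogs of the discrete Painlev\'e equations, for every $N$ and every type in Sakai's list, the elliptic type included. A pair of matrices is treated as a sheaf of rank $N$ on the commutative Sakai surface. The divisor class group of the resulting space is shown to be Sakai's Picard lattice, so that the matrix and scalar equations have the same singularity patterns. Restriction to the anti-canonical curve gives a conserved additive, multiplicative or elliptic commutator. Each of its non-resonant level sets is dense in a smooth quasi-projective symplectic variety on which the equation is biregular. Finally, we prove that a non-autonomous equation has exactly $N-1$ independent rational first integrals invariant under conjugation.
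\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the geometry of discrete Painlev\'e equations whose unknowns do not commute. A model example is the analog of the sixth $q$-Painlev\'e equation introduced by I.~Bobrova \cite{Bob25}:
\begin{equation}\label{eq:qP}
\begin{aligned}
\underline f\,f&=b_7b_8\,(g+b_5)(g+b_6)(g+b_7)^{-1}(g+b_8)^{-1},\\
\bar g\,g&=b_3b_4\,(f+b_1)(f+b_2)(f+b_3)^{-1}(f+b_4)^{-1}.
\end{aligned}
\end{equation}
The parameters are nonzero scalars with $b_1b_2=q^2b_5b_6$ and $b_7b_8=q^2b_3b_4$. One step multiplies $b_1,b_2,b_5,b_6$ by $q^2$ and the other four by $q^{-2}$.

In the commutative case, H.~Sakai \cite{Sak01} showed that every discrete Painlev\'e equation becomes an isomorphism after eight blow-ups of $\PP^1\times\PP^1$, and that it is governed by an affine Weyl group acting on the Picard lattice. The main result of \cite{Bob25} is a formal version of this theory, from which the birational representation of type $D_5^{(1)}$ underlying \eqref{eq:qP} is recovered. There the Picard lattice is introduced by definition, and the order of the factors is adjusted by a transposition whose role is left unexplained. The other surface types and the Poisson structures are posed as open problems. The sequel \cite{Bob26} extends the representation to the types $D_n^{(1)}$. It also notes that the diagram automorphisms of \cite{Bob25} violate some of the group relations, and it realizes the extended group when the multiplicative commutators are central.

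We build an actual space of initial conditions. To do so we let $f$ and $g$ be matrices of an arbitrary size $N$, taken modulo simultaneous conjugation. This is the setting in which singularities occur: a non-commuting pair in a division ring never meets one (Remark~\ref{rem:div}). We attach to $(f,g)$ a sheaf of rank $N$ on the usual Sakai surface $X$. For $N=1$ it is the ideal sheaf of the point $(f,g)$. Changes of coordinates on $X$ then produce non-commutative formulas that do not depend on $N$ (Proposition~\ref{prop:lift}). The following results hold for all $N$ and for equations of all surface types.
\begin{itemize}
\item The matrix pairs are completed by exactly ten divisors, and the divisor class group of the completed space is canonically $\Pic(X)$. The matrix equation has the singularity patterns of the scalar one (Theorem~\ref{thm:pic}).
\item The restriction of the sheaf to the anti-canonical curve is conserved. For \eqref{eq:qP} it is the conjugacy class of $fgf^{-1}g^{-1}$. Every non-resonant level set is dense in a smooth quasi-projective symplectic variety on which the equation is defined everywhere (Theorem~\ref{thm:main}).
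\item In the non-autonomous case, the spectrum of this restriction gives $N-1$ independent first integrals. Every other conjugation-invariant rational first integral depends on them algebraically (Theorem~\ref{thm:int}).
\end{itemize}

Let us describe the related work. A matrix sixth $q$-Painlev\'e system with a special commutator was derived by H.~Kawakami \cite{Kaw20}, and non-commutative additive systems are listed in \cite{Bob24}. Generic singularity confinement for a matrix first discrete Painlev\'e equation was proved in \cite{CMT14}. Several four-dimensional mappings were lifted to pseudo-automorphisms by explicit blow-ups in \cite{CT19}, \cite{STC25}. A.~Okounkov and E.~Rains \cite{OR15}, \cite{Rai25} obtain higher-dimensional Painlev\'e dynamics on moduli spaces of sheaves on non-commutative surfaces. Our surface is commutative, and our starting point is an explicit recurrence.

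The idea that plane Cremona maps act on non-commuting variables up to conjugation is due to M.~Kontsevich; see \cite{Kon11} for examples. A.~Usnich \cite{Usn07} realized it through derived categories, and Proposition~\ref{prop:lift} is a matrix form of that idea. The dictionary between matrices and sheaves is classical \cite{Bei78}, \cite{Buc87}, \cite{Sch01}. The symplectic form comes from the Poisson structure of A.~Tyurin and F.~Bottacin \cite{Bot95}, in the form given in \cite{Rai13}. Our contribution consists of the three theorems above.

\subsubsection*{Structure of the paper}
Section~\ref{sec:sakai} recalls the commutative theory. Section~\ref{sec:surf} constructs the matrix equations and their spaces of initial conditions. Section~\ref{sec:int} determines the first integrals. Section~\ref{sec:ex} treats \eqref{eq:qP} and the elliptic equation explicitly, and Section~\ref{sec:open} lists what remains open.

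\subsubsection*{Notation}
\begin{itemize}
\item The ground field is $\C$, and $N\ge2$. A \emph{pair} is an element $(f,g)$ of $\Mat_N^2$. \emph{Invariant} means invariant under simultaneous conjugation.
\item $X_0=\PP^1\times\PP^1$ has affine coordinates $(x,y)$ and lines $\ell_1=\{x=\infty\}$, $\ell_2=\{y=\infty\}$. Sections of $\cO(a,b)=\cO(a\ell_1+b\ell_2)$ are polynomials of bidegree at most $(a,b)$.
\item $\mathcal I_p$ is the ideal sheaf of a point $p$. A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish.
\end{itemize}

\section{Sakai surfaces: a short reminder}\label{sec:sakai}

\subsection{Surfaces and equations}
We refer to \cite{Sak01}, \cite{KNY17} for the facts in this subsection. A \emph{Sakai surface} is a smooth projective rational surface $X$ with an effective anti-canonical divisor $D=\sum m_iD_i$ such that $D\cdot D_i=0$ for all $i$. Thus $D$ is nef and $D^2=0$. Either $D$ is an integral curve of arithmetic genus one, or the $D_i$ are $(-2)$-curves forming an affine Dynkin diagram with marks $m_i$. We fix a rational $2$-form $\omega$ with divisor $-D$.

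Let $J$ be the group of line bundles on $D$ that have degree zero on every component. It is an elliptic curve, $\C^*$ or $\C$ in the elliptic, multiplicative and additive cases respectively. We always write it multiplicatively. It contains the countable \emph{period group}
\[
\Lambda=\{L|_D \mid L\in\Pic(X),\ L\cdot D_i=0\text{ for all }i\}
\]
and the \emph{step} $\nu=\cO(D)|_D$. If $\nu$ has infinite order, then $h^0(mD)=1$ for all $m\geq0$.

A \emph{marking} is a birational morphism $\pi:X\to X_0$. We put $H_i=\pi^*\ell_i$ and $H=H_1+H_2$, so that $H^2=2$ and $H\cdot D=4$. The \emph{boundary curves} of $\pi$ are the eight irreducible curves contracted by $\pi$ and the strict transforms of $\ell_1,\ell_2$. They are smooth and rational, and their classes form a basis of $\Pic(X)$. A marking is \emph{adapted} if each of $\ell_1,\ell_2$ contains a base point of $\pi^{-1}$. M\"obius changes of $x$ and $y$ make any marking adapted.

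An element of Sakai's extended affine Weyl group gives an isomorphism between two marked surfaces of a family. After identifying them, we may view it as a change of marking on a single surface. Iterating an element of infinite order, such as a translation, leads to the following notion.

\begin{defn}\label{def:dP}
A \emph{discrete Painlev\'e equation} is the sequence of maps $\pi_{n+1}\pi_n^{-1}$, where $\pi_n$ are markings of a Sakai surface whose classes $H^{(n)}=\pi_n^*(\ell_1+\ell_2)$ take infinitely many values. It is \emph{non-autonomous} if $\nu$ has infinite order.
\end{defn}

\subsection{Bundles on the anti-canonical curve}
A vector bundle on $D$ is called \emph{balanced} if its pull-back to the normalization of each $D_i$ is semistable of degree zero. On $\PP^1$ this means that it is trivial. The condition is open in families.

\begin{lem}\label{lem:bal}
A balanced bundle $V$ of rank $N$ is given by a matrix $K\in\Mat_N$, which is invertible in the non-additive cases. It is an iterated extension of line bundles $\kappa_1,\dots,\kappa_N\in J$ corresponding to the eigenvalues of $K$. This multiset, called the \emph{spectrum}, depends only on $V$, varies algebraically in families, and contains the spectrum of any balanced subbundle. If $D$ is singular, morphisms of balanced bundles are the intertwiners of their matrices.
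\end{lem}

\begin{proof}
For smooth $D=\C^*/\tau^{\mathbb Z}$ this follows from Atiyah's classification \cite{Ati57}, \cite{Tu93}. Here $K$ is a constant factor of automorphy, and its eigenvalues are read modulo $\tau^{\mathbb Z}$.

Let $D$ be reducible, and let $D_0$ be a component of multiplicity one. Then $D'=D-D_0$ is the highest root of a finite root system. Hence there is a chain $Z_1<\dots<Z_k=D'$ in which $Z_1$ and $C_j=Z_{j+1}-Z_j$ are components and $Z_j\cdot C_j=1$. The sequences
\[
0\to\cO_{C_j}(-1)^N\to V|_{Z_{j+1}}\to V|_{Z_j}\to0
\]
give $H^0(V|_{D'})\cong H^0(V|_{Z_1})=\C^N$. These sections are constant on each component and $D'$ is connected, so they trivialize $V|_{D'}$. Thus $V$ is glued from trivial bundles on $D_0$ and $D'$ along the scheme $Z=D_0\cap D'$ of length two.

If $D$ is nodal or cuspidal, the same description holds with $D_0$ the normalization, $D'$ the singular point and $Z$ the conductor subscheme of $D_0$.

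In either case the gluing matrix lies in $\GL_N(\cO_Z)$ and is defined up to constant matrices on both sides. It can be brought to the form $(1,K)$ if $Z$ is reduced, and to the form $1+\epsilon K$ if $\cO_Z=\C[\epsilon]/\epsilon^2$. Morphisms then become intertwiners. The construction works locally in families, and all the assertions follow.
\end{proof}

\section{Matrix surface theory and discrete systems}\label{sec:surf}

\subsection{From matrices to sheaves}
For a pair $(f,g)$, define a sheaf $E_{f,g}$ on $X_0$ by
\begin{equation}\label{eq:monad}
0\to\cO(-1,-1)^N\xrightarrow{\ (x-f,\ y-g)\ }\cO(0,-1)^N\oplus\cO(-1,0)^N\to E_{f,g}\to0 .
\end{equation}
The first map drops rank only at the points $(x,y)\in\C^2$ that are the eigenvalues of a common eigenvector of $f$ and $g$. There are finitely many such points, so $E_{f,g}$ is torsion-free. It is acyclic and has rank $N$, $c_1=0$ and $c_2=N$. It is trivial on $\ell_1$ and $\ell_2$, and it is trivial on the line $x=c$ if and only if $f-c$ is invertible. For $p=(p_1,\dots,p_N)$ with $p_i=(x_i,y_i)$, the diagonal pair $\Delta(p)=(\diag x_i,\diag y_i)$ gives $\bigoplus\mathcal I_{p_i}$.

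Let $\pi:Y\to X_0$ be any birational morphism of smooth projective surfaces. Its boundary curves are defined as before. Let $M_\pi$ be the set of pairs for which $E_{f,g}$ is locally free at the base points. Its complement in $\Mat_N^2$ has codimension at least $N+1$.

\begin{lem}\label{lem:chart}
The sheaves $\pi^*E_{f,g}$ with $(f,g)\in M_\pi$ are exactly the acyclic torsion-free sheaves of rank $N$ on $Y$ that are trivial on all boundary curves. Morphisms between them are the intertwiners of the pairs. The same holds locally in families.
\end{lem}

\begin{proof}
A sheaf of rank $N$ that is trivial on a curve is locally free near it, and a bundle that is trivial on a $(-1)$-curve descends under the contraction \cite{Sch61}. So we may assume that $Y=X_0$.

Let $E$ be as in the statement, and put $W_{ab}=H^1(E(-a,-b))$. The restriction sequences for $\ell_1$ and $\ell_2$ show that $E(-1,0)$, $E(0,-1)$, $E(-1,-1)$ and $E(-2,-1)$ have only first cohomology, of dimension $N$. They also show that multiplication by the section $1$ gives isomorphisms
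\[
W_{21}\to W_{11},\qquad W_{11}\to W_{01},\qquad W_{11}\to W_{10}.
\]
Identify the four spaces in this way. Let $f:W_{11}\to W_{01}$ and $g:W_{11}\to W_{10}$ be multiplication by $x$ and by $y$. The Beilinson spectral sequence for the Koszul resolution of the diagonal of $X_0$ \cite{Bei78}, \cite{Buc87} now has a single nonzero row, and it yields \eqref{eq:monad}. All steps commute with base change.

Since $\cO(-1,0)$ and $\cO(0,-1)$ are acyclic, a morphism of sheaves lifts uniquely to the resolutions \eqref{eq:monad}. The lift consists of three constant matrices. Comparing coefficients shows that they coincide and intertwine the pairs.
\end{proof}

Multiplications by sections commute, so $x:W_{21}\to W_{11}$ is also equal to $f$. Factoring through $W_{11}$, we find that the sections of $\cO(1,1)$ act from $W_{21}$ to $W_{10}$ by the rule
\begin{equation}\label{eq:order}
1\mapsto1,\qquad x\mapsto f,\qquad y\mapsto g,\qquad xy\mapsto gf .
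\end{equation}

\subsection{From sheaves to birational representation}
Consider the transformations
\begin{equation}\label{eq:elem}
(f,g)\mapsto(g,f),\qquad (f,g)\mapsto\big((\alpha f+\beta)(\gamma f+\delta)^{-1},\,g\big),\qquad (f,g)\mapsto(f,\,gf),
\end{equation}
where $\alpha\delta\neq\beta\gamma$. By the Noether--Castelnuovo theorem, their commutative versions generate all birational maps of $X_0$. A \emph{lift} of a birational map is obtained by factoring it into these generators and composing the corresponding transformations \eqref{eq:elem}. It is given by non-commutative rational expressions that do not depend on $N$.

\begin{prop}\label{prop:lift}
Let $\pi,\pi':Y\to X_0$ be birational morphisms, and let $\Phi$ be a lift of $\pi'\pi^{-1}$. Then $\pi^*E_{f,g}\cong\pi'^*E_{\Phi(f,g)}$ for a general pair. In particular, any two lifts of the same map agree modulo conjugation.
\end{prop}

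\begin{proof}
A general $E_{f,g}$ is locally free, so the statement is unaffected by blowing up $Y$. It therefore suffices to treat the generators. For the first two, the claim is read off from \eqref{eq:monad}.

For the third, let $\pi$ be the blow-up of $(0,\infty)$ and $(\infty,0)$, with exceptional divisor $e$, and let $\pi'=(x,xy)$. Then $H_1'=H_1$ and $H_2'=H_1+H_2-e$. A general $E=\pi^*E_{f,g}$ is trivial on the boundary curves of $\pi'$, because this open condition holds for general diagonal pairs. So $E=\pi'^*E_{f',g'}$ for some pair $(f',g')$.

On each component of $e$ we have $E(e)|_e\cong\cO(-1)^N$, which is acyclic. Hence the inclusion $\cO\subset\cO(e)$ induces isomorphisms $W_{21}\to W'_{11}$ and $W_{11}\to W'_{01}$, while $W'_{10}=W_{10}$. Under these isomorphisms $f'=f$, and the two maps $W'_{11}\to W'_{10}$ become multiplication by $1$ and by $xy$. By \eqref{eq:order}, $g'=gf$.
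\end{proof}

\begin{defn}
The \emph{matrix discrete Painlev\'e equation} attached to Definition~\ref{def:dP} is the sequence of lifts of the maps $\pi_{n+1}\pi_n^{-1}$, acting on pairs modulo conjugation.
\end{defn}

By Proposition~\ref{prop:lift}, each of Sakai's extended affine Weyl groups acts on pairs modulo conjugation, and all its relations hold automatically.

The lifts are easy to write down. Modulo conjugation, the map that fixes $x$ and sends $y$ to $(A_0(x)+yA_1(x))/(B_0(x)+yB_1(x))$ lifts to
\begin{equation}\label{eq:dJ}
f\mapsto f,\qquad g\mapsto\big(B_0(f)+gB_1(f)\big)^{-1}\big(A_0(f)+gA_1(f)\big).
\end{equation}
Indeed, \eqref{eq:dJ} is the right action of $\GL_2(\C(f))$ on the rows $(1,g)$, taken up to a left factor. Scalar matrices act by conjugation. Modulo them, the group is generated by constant matrices and the matrices $\diag(1,f-c)$, for which the claim is clear.

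\begin{rem}
The pairs $(f,gS(f))$ and $(f,S(f)g)$ are conjugate for any rational function $S$. Thus the two orderings related by the transposition in \cite{Bob25} describe the same sheaf. For the same reason, each half of \eqref{eq:qP} is of the form \eqref{eq:dJ}, up to conjugation and the exchange of $f$ and $g$.
\end{rem}

If $(f',g')=\Phi(f,g)$ is a lift, then there are rational expressions $A,B$ in $f,g$ such that
\begin{equation}\label{eq:comm}
[f',g']=A\,[f,g]\,B,\qquad A(x,y)B(x,y)=\frac{\partial(x',y')}{\partial(x,y)} .
\end{equation}
It is enough to check this for \eqref{eq:elem}. There the new commutators are $-[f,g]$, $(\alpha\delta-\beta\gamma)(\gamma f+\delta)^{-1}[f,g](\gamma f+\delta)^{-1}$ and $[f,g]f$.

\begin{rem}\label{rem:div}
In a division algebra over $\C$, each map \eqref{eq:elem} is defined on every non-commuting pair. By the formulas above, it returns a non-commuting pair. So the orbit of such a pair has no singularities.
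\end{rem}

\subsection{The Picard lattice}
Let $X$ be a Sakai surface with a marking. Consider the moduli stack of acyclic torsion-free sheaves on $X$ of rank $N$ with $c_1=0$ and $\Ext^2(E,E)=0$. It is smooth. By Serre duality, $\Ext^2(E,E)=\Hom(E,E(-D))^*$, and this vanishes whenever $E$ is trivial on a general member of $|H_1|$. We therefore have a morphism
\[
\sigma:(p_1,\dots,p_N)\mapsto\mathcal I_{p_1}\oplus\dots\oplus\mathcal I_{p_N}
\]
from $X^N$ to this stack. Let $\Sigma$ be its image, and let $\cM$ be the connected component containing $\Sigma$. Being smooth, $\cM$ is irreducible. By Lemma~\ref{lem:chart}, each marking gives a dense open \emph{chart} $\cU_\pi=[M_\pi/\GL_N]\subset\cM$.

We have $\Pic(X^N)=\Pic(X)^N$. For a divisor $Z$ on $\cM$, let $\cl(Z)\in\Pic(X)$ be the first component of $\sigma^*\cO(Z)$. This class vanishes if $Z$ is principal or disjoint from $\Sigma$.

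\begin{defn}
The \emph{matrix Sakai space} $\cX_N$ is obtained from $\cM$ by deleting those prime divisors, if there are any, that are disjoint from $\Sigma$.
\end{defn}

No marking enters this definition. Hence an isomorphism of Sakai surfaces induces an isomorphism of their matrix spaces, compatible with $\cl$. In the charts it is given by the lifts.

\begin{thm}\label{thm:pic}
The space $\cX_N$ is open in $\cM$ and contains every chart. Each smooth rational curve $C\subset X$ defines a prime divisor $\Theta_C\subset\cX_N$ with $\cl(\Theta_C)=[C]$, and the following hold for every marking $\pi$.
\begin{enumerate}
\item The complement of $\cU_\pi$ is the union of the ten divisors $\Theta_C$, where $C$ runs over the boundary curves. For any other $C$, the divisor $\Theta_C$ meets $\cU_\pi$.
\item The map $\cl$ is an isomorphism from the divisor class group of $\cX_N$ onto $\Pic(X)$.
\item If an effective divisor $Z$ is given in $\cU_\pi$ by a polynomial $P$ in the matrix entries, then $\deg P\le N\,\cl(Z)\cdot H$.
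\end{enumerate}
\end{thm}

\begin{proof}
For $E\in\cM$, the sheaf $E|_C(-1)$ on $C\cong\PP^1$ has Euler characteristic zero. It is acyclic exactly when $E|_C$ is trivial. The determinant of its cohomology therefore defines an effective Cartier divisor $\theta_C$ on $\cM$, supported where $E|_C$ is not trivial.

The sequence $0\to\mathcal I_p\to\cO\to\cO_p\to0$ identifies $R\Gamma(\mathcal I_p\otimes\cO_C(-1))$, up to a shift, with the derived fibre of $\cO_C(-1)$ at $p$. Hence
\[
\sigma^*\theta_C=\mathrm{pr}_1^*C+\dots+\mathrm{pr}_N^*C .
\]
This divisor is reduced, and $S_N$ permutes its components transitively. The pull-back of each component of $\theta_C$ is $S_N$-invariant. So exactly one component $\Theta_C$ meets $\Sigma$, and $\cl(\Theta_C)=[C]$. By Lemma~\ref{lem:chart}, $\cM\setminus\cU_\pi$ is the union of the $\theta_C$ over the boundary curves. If $C$ is not a boundary curve, then $\sigma(p)\in\Theta_C\cap\cU_\pi$ for a general $p$ with $p_1\in C$.

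Now let $Z$ be a prime divisor that meets $\cU_\pi$. In this chart it is given by an irreducible polynomial $P$. This polynomial is invariant, since $\mathrm{PGL}_N$ has no nontrivial characters. Up to divisors disjoint from $\Sigma$, we have $\dv P=Z-\sum a_C\Theta_C$, with the sum over the boundary curves. Thus $\cl(Z)=\sum a_C[C]$. If $a_1,a_2$ are the coefficients of the strict transforms of $\ell_1,\ell_2$, then $\cl(Z)\cdot H=a_1+a_2$.

In the chart with coordinates $(f',g)=(f^{-1},g)$, the divisor attached to $\ell_1$ is $\{\det f'=0\}$. So $(\det f')^{a_1}P(f'^{-1},g)$ is a polynomial. Rescaling $f'$ shows that $\deg_fP\le Na_1$. Similarly $\deg_gP\le Na_2$. This proves (3) for such $Z$. The general case follows by additivity, because $C\cdot H\geq0$ for the boundary curves.

In particular $\cl(Z)\ne0$, so $Z$ meets $\Sigma$. The deleted divisors are therefore exactly the components of the ten boundary divisors $\theta_C$ other than the $\Theta_C$. This proves the openness of $\cX_N$, the inclusion of the charts, and (1). Finally, the formula for $\dv P$ shows that the ten $\Theta_C$ generate the class group. The map $\cl$ sends them to a basis of $\Pic(X)$, which proves (2).
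\end{proof}

\begin{rem}
Part (1) is a statement of singularity confinement. The divisor $\Theta_C$ is a hypersurface in the $n$-th space of pairs exactly when $C$ is a curve in the $n$-th affine plane, and no other hypersurface ever leaves a chart. So the patterns and their lengths are the same for every $N$.

Moreover, every divisor of $\cX_N$ meets $\Sigma$, and $\Sigma$ consists of Gieseker semistable sheaves for any polarization. Hence the semistable part of $\cX_N$, which is of finite type, has a complement of codimension at least two.
\end{rem}

\subsection{Spaces of initial conditions}
For a general $E\in\cX_N$, the restriction $E|_D$ is a balanced bundle, since this holds for $\sigma(p)$ when all $p_i\notin D$. The bundle $E|_D$ has trivial determinant and does not depend on a marking. It is therefore conserved by the matrix equation. We call it the \emph{generalized commutator}; Section~\ref{sec:ex} explains the name.

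\begin{defn}
A balanced bundle $V$ with trivial determinant is \emph{non-resonant} if $\prod_{i\in S}\kappa_i\notin\Lambda$ for every nonempty proper subset $S\subset\{1,\dots,N\}$.
\end{defn}

\begin{prop}\label{prop:dom}
The spectrum of $E|_D$ defines a dominant rational map from $\cX_N$ to the $(N-1)$-dimensional variety of multisets $\{\kappa_1,\dots,\kappa_N\}$ with $\prod\kappa_i=1$. In particular, a very general pair is non-resonant.
\end{prop}

\begin{proof}
A general pair is irreducible, so $\End E=\C$ by Lemma~\ref{lem:chart}. Put $V=E|_D$. There is an exact sequence
\[
\Ext^1(E,E)\to H^1(D,\mathcal{E}nd\,V)\to\Ext^2(E,E(-D))\cong(\End E)^*=\C .
\]
The image of the first map lies in the traceless part, which has codimension $h^1(\cO_D)=1$. Hence the image equals the traceless part. Since $\cX_N$ is smooth, every small deformation of $V$ with trivial determinant arises from a deformation of $E$. Varying the matrix $K$, we obtain all nearby spectra. The last claim holds because $\Lambda$ is countable.
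\end{proof}

\begin{thm}\label{thm:main}
Let $V$ be non-resonant. Let $\cX_V$ be the set of isomorphism classes of torsion-free sheaves $E$ on $X$ with $c_1=0$, $c_2=N$ and $E|_D\cong V$. If $\cX_V$ is nonempty, it is a smooth quasi-projective variety of pure dimension
\[
N^2+2-\dim\End V,
\]
with a symplectic form determined by $\omega$. For every adapted marking $\pi$, the level set
\[
\{(f,g)\in M_\pi \mid (\pi^*E_{f,g})|_D\cong V\}/\GL_N
\]
is open and dense in $\cX_V$. Consequently, in adapted coordinates, the matrix discrete Painlev\'e equation and all transformations of the extended affine Weyl group extend from these level sets to isomorphisms of the varieties $\cX_V$. They are symplectic when the forms $\omega$ are normalized compatibly.
\end{thm}

For $N=1$ the same definition gives Sakai's space $X\setminus D$. For $V$ with simple spectrum the dimension is $N^2-N+2$.

\begin{proof}
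Let $E\in\cX_V$. It is locally free near $D$.

\smallskip
\emph{Step 1. Every saturated subsheaf $F\subset E$ with $0<\rk F<N$ satisfies}
\begin{equation}\label{eq:stab}
c_1(F)\cdot D\le-1 .
\end{equation}
Near $D$ the sheaf $F$ is reflexive, hence locally free, and it is a subbundle of $E$ outside finitely many points. Since $V$ is balanced, $c_1(F)\cdot D_i\le0$ for all $i$. If equality holds for some $i$, then on the normalization of $D_i$ the sheaf $F$ is a semistable subbundle of degree zero. If equality holds for all $i$, then $F|_D$ is a balanced subbundle of $V$ whose determinant lies in $\Lambda$. By Lemma~\ref{lem:bal}, this contradicts non-resonance.

It follows that $E$ is acyclic. Indeed, the saturation of a nonzero section, or the kernel of a nonzero map $E\to\cO(-D)$, would have an effective or zero first Chern class. This contradicts \eqref{eq:stab}, as $D$ is nef. So $H^0(E)=H^2(E)=0$, and $\chi(E)=N-c_2=0$.

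\smallskip
\emph{Step 2. A single polarization makes all $E\in\cX_V$ slope-stable.}
We adapt the standard argument for polarizations close to a fibre class \cite[\S5.3]{HL10}. Fix an ample class $A$, and put $d=A\cdot D$ and $A_t=A+tD$. Choose an integer $t>N^2d/4$.

Suppose that $E$ is not $A_t$-stable. The saturated subsheaves $F$ with $0<\rk F<N$ and $c_1(F)\cdot A_t\ge0$ have finitely many first Chern classes, by Grothendieck's lemma \cite[Lemma~1.7.9]{HL10}. By \eqref{eq:stab}, all the numbers $c_1(F)\cdot A_s$ decrease strictly in $s$. So there is a rational $s\ge t$ such that $E$ is $A_s$-semistable and $\beta\cdot A_s=0$ for some $\beta=c_1(F)$.

In this situation \cite[Theorem~4.C.3]{HL10} gives $-(N\beta)^2\le\frac{N^2}{4}\cdot2Nc_2$, that is, $-\beta^2\le N^2/2$. The projection of $D$ to the negative definite space $A_s^\perp$ has square $-d^2/A_s^2$, and $A_s^2\ge2sd$. The Cauchy--Schwarz inequality gives the contradiction
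\[
1\le(\beta\cdot D)^2\le\frac{N^2}{2}\cdot\frac{d^2}{2sd}<1 .
\]
Hence $\cX_V$ lies in the quasi-projective moduli space of $A_t$-stable sheaves.

\smallskip
\emph{Step 3. The symplectic form.}
We use the following case of \cite[Theorem~3.2]{Rai13}, which extends \cite{Bot95}. On a rational surface with an anti-canonical curve $D$, the moduli space of simple torsion-free sheaves is Poisson. Its Poisson tensor is the map
\begin{equation}\label{eq:poisson}
\Ext^1(E,E(K_X))\to\Ext^1(E,E)
\end{equation}
given by multiplication by the section $\varpi=\omega^{-1}$ of $\cO(-K_X)$. The sheaves with a fixed restriction to $D$ form a smooth, locally closed, symplectic Poisson subspace.

Thus $\cX_V$ is smooth, quasi-projective and symplectic, and its tangent space is the image of \eqref{eq:poisson}. Stability gives $\End E=\C$ and $\Ext^2(E,E)=0$. So both spaces in \eqref{eq:poisson} have dimension $1-\chi(E,E)=N^2+1$. The kernel of the map is $\End V/\C$, which gives the dimension formula.

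\smallskip
\emph{Step 4. Density of the chart.}
By Lemma~\ref{lem:chart}, we must show that a general member of each component of $\cX_V$ is trivial on each boundary curve $C$. This is clear if $C\subset D$, so assume that $C\not\subset D$. The marking is adapted, so $C^2<0$ and $C\cdot D=C^2+2\le1$.

Suppose that $G=E|_C(-1)$ has $h^0(G)=h^1(G)>0$ on a whole component, and choose $E$ in it for which this number is minimal. The cohomology then has constant rank near $E$. So $\xi\cdot u=0$ in $H^1(G)$ for every $u\in H^0(G)$ and every vector $\xi\in\Ext^1(E,E)$ tangent to $\cX_V$.

Take $u\ne0$ and a point of $C\setminus D$ where its germ is nonzero. Such a point exists because $G$ has no torsion along $D$. Take a nonzero element $v$ of $\Hom(E|_C,\cO_C(-1))=H^1(G)^*$. After moving its zeros, we may assume that $v$ is surjective at the chosen point. Then
\[
\eta=u\circ v\in\Hom(E,E|_C\otimes\omega_C)
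\]
has generic rank at most one on $C$, and $\varpi\eta\ne0$.

Let $\partial\eta\in\Ext^1(E,E(K_X))$ be the boundary of $\eta$ in the sequence
\[
0\to E(K_X)\to E(K_X+C)\to E|_C\otimes\omega_C\to0 .
\]
Serre duality on $X$ is compatible with Serre duality on $C$. Hence $\langle\xi,\partial\eta\rangle=\pm\langle v,\xi\cdot u\rangle=0$ for all $\xi$ in the image of \eqref{eq:poisson}. The map \eqref{eq:poisson} is skew-symmetric, so $\varpi\,\partial\eta=0$. This means that $\varpi\eta:E\to E(C)|_C$ lifts to a morphism $\psi:E\to E(C)$.

View $\psi$ as a rational endomorphism of $E$. The coefficients of its characteristic polynomial have poles only on $C$, so they are constant, because $C^2<0$. Subtracting an eigenvalue from $\psi$ does not change its restriction $\varpi\eta\neq0$. We may therefore assume that $\psi\ne0$ and $F=\ker\psi\ne0$.

Let $F'\subset E$ be the saturated subsheaf that generically coincides with the image of $\psi$. The polar part of $\psi$ along $C$ has rank at most one. So the determinant of the induced rational map $E/F\dashrightarrow F'$ has at most a simple pole on $C$, and it has no other poles. Thus $c_1(F)+c_1(F')+C$ is effective or zero. By \eqref{eq:stab}, its intersection with the nef divisor $D$ is at most $-1-1+1<0$. This contradiction proves density.

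The last assertions of the theorem follow, because $\cX_V$ and its form are defined without reference to a marking.
\end{proof}

\begin{rem}
The isomorphisms of Theorem~\ref{thm:main} agree with the explicit lifts on special levels too. At a pair in $\cU_\pi\cap\cU_{\pi'}$ where a lift is regular, the two images have the same invariants, by continuity. A non-resonant pair is irreducible, since an invariant subspace would give a subsheaf with $c_1=0$, whose saturation contradicts \eqref{eq:stab}. So the two images are conjugate.
\end{rem}

\section{First integrals}\label{sec:int}

\begin{defn}
A \emph{first integral} of a matrix discrete Painlev\'e equation is a rational function $I$ on $\cX_N$ whose expressions $I_n$ in the charts $\cU_{\pi_n}$ have degrees bounded independently of $n$.
\end{defn}

First integrals form a field. The definition covers every conserved invariant function that is rational in the matrix entries, whatever its dependence on the parameters.

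\begin{thm}\label{thm:int}
For a non-autonomous matrix discrete Painlev\'e equation of any type, the field of first integrals has transcendence degree $N-1$. It contains all rational symmetric functions of the spectrum $\kappa_1,\dots,\kappa_N$, and it is algebraic over them.
\end{thm}

To prove this, we expand a first integral near the diagonal pairs. Its leading term turns out not to depend on the diagonal entries, and regularity then forces it to be a spectral function of the commutator.

\subsection{Copies of the scalar equation}
We say that a function or a divisor on $X^N$ has \emph{bounded degree} if its degrees in the coordinates $\pi_n(p_1),\dots,\pi_n(p_N)$ are bounded in $n$.

\begin{lem}\label{lem:scalar}
Let the equation be non-autonomous. Then every rational function of bounded degree on $X^N$ is constant, and every prime divisor of bounded degree is pulled back from one factor.
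\end{lem}

\begin{proof}
We first show that only countably many irreducible curves $C\subset X$ have $C\cdot H^{(n)}$ bounded. Suppose that such a curve has $C\cdot D>0$. Then $A=C+mD$ has $A^2>0$ for large $m$, and $A\cdot H^{(n)}$ is bounded. Since $(H^{(n)})^2=2$ and $A^\perp$ is negative definite, the classes $H^{(n)}$ take finitely many values. This is excluded, so $C\cdot D=0$.

By the Hodge index theorem, either $C^2<0$ or the class of $C$ is proportional to $D$. There are countably many curves of the first kind. In the second case $C$ is a component of $D$, because $h^0(mD)=1$ for all $m$.

Now fix general values of all the points except one, say $p_i$. A function of bounded degree that depends on $p_i$ would have uncountably many level curves of bounded degree, which is impossible.

For a prime divisor $Z$ of bounded degree, choose $i$ such that its general slice is a nonempty curve. The components of the slices belong to our countable set. So one curve $C$ occurs for a Zariski dense set of values of the other points, and $Z=\mathrm{pr}_i^{-1}(C)$.
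\end{proof}

\subsection{Leading forms}
Let $\fn$ be the space of matrices with zero diagonal. Let $P\ne0$ be an invariant polynomial that vanishes to order exactly $m\geq0$ along the diagonal pairs. The commutator of $\Delta(p)+\epsilon(a,b)$ is $\epsilon c+O(\epsilon^2)$, where $c\in\fn$ has entries $c_{ij}=(x_i-x_j)b_{ij}-(y_i-y_j)a_{ij}$. If the $x_i$ are distinct, we can diagonalize the first matrix by a conjugation $1+O(\epsilon)$. This gives
\[
P\big(\Delta(p)+\epsilon(a,b)\big)=\epsilon^mP^\circ(p,c)+O(\epsilon^{m+1}),
\]
where $P^\circ$ is homogeneous of degree $m$ in $c$.

Taking $a=0$, we see that the denominator of $P^\circ$ involves only the differences $x_i-x_j$. Taking $b=0$, we see that it involves only the $y_i-y_j$. Hence $P^\circ$ is a polynomial, of degree at most $\deg P$ in $p$. It is invariant under conjugation of $c$ by the diagonal torus $T$.

\begin{lem}\label{lem:local}
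For any $p_0\in\C^2$, the polynomial $\phi(c)=P^\circ((p_0,\dots,p_0),c)$ is algebraic over $\C(\tr c^2,\dots,\tr c^N)$.
\end{lem}

\begin{proof}
Translate $p_0$ to the origin, and let $R$ be the component of $P$ of bidegree $(m,m)$ in $(f,g)$. It vanishes to order at least $m$ along the diagonal pairs. Since $c$ has bidegree $(1,1)$, the term of order $m$ of $R$ is $\phi(c)$.

As $R$ has degree $m$ in $g$, we get the exact equality $R(f,g)=\phi([f,g])$ whenever $f$ is diagonal. The same equality holds whenever $g$ is diagonal. The latter implies that $R(f+\epsilon g,g)=R(f,g)$ identically.

Take $f=\diag x_i$ and $g\in\fn$ with $g_{ij}=c_{ij}/(x_i-x_j)$. Conjugation by $1+\epsilon h$ makes $f+\epsilon g$ diagonal modulo $\epsilon^2$, where
\[
h=\sum_{i<j}\frac{h^{ij}}{(x_i-x_j)^2},\qquad h^{ij}=c_{ij}e_{ij}+c_{ji}e_{ji},
\]
and $e_{ij}$ are the matrix units. Therefore $d\phi_c([h,c])=0$. The functions $(x_i-x_j)^{-2}$ are linearly independent, so
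\begin{equation}\label{eq:tij}
d\phi_c([h^{ij},c])=0\qquad\text{for all }i<j .
\end{equation}

Hamiltonian reduction of $\mathfrak{gl}_N$ by $T$ gives the field $\C(\fn)^T$ the Poisson bracket $\{\phi,\psi\}=\tr(c\,[\nabla\phi,\nabla\psi])$. Here the gradients are taken in $\fn$, with respect to the trace form. The function $t_{ij}=c_{ij}c_{ji}$ has gradient $h^{ij}$, so \eqref{eq:tij} reads $\{\phi,t_{ij}\}=0$.

The functions that commute with $\phi$ form a subfield. It is closed under the bracket and algebraically closed in $\C(\fn)^T$. For distinct $i,j,k$ we have
\[
\{t_{ij},t_{jk}\}=c_{ij}c_{jk}c_{ki}-c_{ji}c_{ik}c_{kj},
\]
and the product of these two monomials is $t_{ij}t_{jk}t_{ki}$. So both monomials belong to the subfield. The functions $t_{1j}$ and $c_{1j}c_{jk}c_{k1}$ generate $\C(\fn)^T$, as one sees by normalizing $c_{1j}=1$. Hence $\phi$ commutes with the whole field.

Thus, at a general $c$, the vector $[\nabla\phi,c]\in\fn$ is tangent to the $T$-orbit. So $\nabla\phi$ differs by a diagonal matrix from a matrix that commutes with $c$. A general $c\in\fn$ has simple spectrum, so the latter matrix is a polynomial in $c$. Consequently $d\phi$ is a linear combination of the differentials $d\tr c^k$, $2\le k\le N$, and the lemma follows.
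\end{proof}

\subsection{Proof of Theorem~\ref{thm:int}}
Let $I$ be a rational function of the spectrum that is regular at $\kappa_1=\dots=\kappa_N=1$. Such functions generate the field of all rational functions of the spectrum. The function $I$ is regular near $\sigma((X\setminus D)^N)$. So the class $\cl$ of its polar divisor is a combination of the $D_i$, bounded above by some multiple $kD$. Its zero divisor has the same class. Since $H^{(n)}$ is nef and $D\cdot H^{(n)}=4$, Theorem~\ref{thm:pic}(3) gives $\deg I_n\le4kN$. By Proposition~\ref{prop:dom}, we obtain $N-1$ independent first integrals.

Conversely, let $I\neq0$ be a first integral. Write $I_n=P_n/Q_n$ with coprime invariant polynomials, and let $\Phi_n$ be a lift of $\pi_n\pi_0^{-1}$. By \eqref{eq:elem}, there is a dense open set $\Omega_n\subset X$ such that $\Phi_n$ is a local isomorphism at $\Delta(\pi_0p)$ for all $p\in\Omega_n^N$, with value $\Delta(\pi_np)$. By coprimality,
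\[
P_n\circ\Phi_n=U_nP_0,\qquad Q_n\circ\Phi_n=U_nQ_0,
\]
where $U_n$ is a unit at all these pairs.

In the $n$-th coordinates, write $\omega=dx\wedge dy/w_n$, where $w_n$ has bidegree at most $(2,2)$. For $p\in X^N$ and $z\in\fn$, put
\[
\tilde P_n(p,z)=P_n^\circ(\pi_np,c),\qquad c_{ij}=w_n(p_i)\,z_{ij},
\]
and define $\tilde Q_n$ in the same way. By \eqref{eq:comm}, $\Phi_n$ sends $c_{ij}$ to $A(p_i)c_{ij}B(p_j)$, where $AB=w_n/w_0$. So it sends $z_{ij}$ to $B(p_i)^{-1}z_{ij}B(p_j)$, which is a conjugation by $T$. Therefore
\begin{equation}\label{eq:lead}
\tilde P_n=U_n(p)\,\tilde P_0,\qquad\tilde Q_n=U_n(p)\,\tilde Q_0,
\end{equation}
where $U_n(p)=U_n(\Delta(\pi_0p))$ has no zeros or poles on $\Omega_n^N$.

The coefficients of $\tilde P_n$ and $\tilde Q_n$ with respect to $z$ are polynomials of bounded degree in the $n$-th coordinates. By \eqref{eq:lead}, the ratio of any two nonzero coefficients does not depend on $n$. By Lemma~\ref{lem:scalar}, it is constant. Hence
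\[
\tilde P_0=u(p)\,\phi(z),\qquad\tilde Q_0=u(p)\,\psi(z)
\]
for some homogeneous polynomials $\phi$ and $\psi$.

Suppose that a component of $\dv u$ is not pulled back from a factor. Then it meets every $\Omega_n^N$, so it is a component of $\dv(U_nu)$ for all $n$. It thus has bounded degree, contrary to Lemma~\ref{lem:scalar}. It follows that $u(p_0,\dots,p_0)$ is finite and nonzero for a general $p_0$. By Lemma~\ref{lem:local}, both $\phi$ and $\psi$ are algebraic over $\C(\tr z^2,\dots,\tr z^N)$.

Embed the field $\mathbb I$ of first integrals into $\mathbb L=\C(p,z)$ by evaluating $I_0$ at
\[
f=\diag x_i,\qquad g_{ii}=y_i,\qquad g_{ij}=\frac{w_0(p_i)z_{ij}}{x_i-x_j}\quad(i\neq j).
\]
The order of vanishing in $z$ is a valuation of $\mathbb L$, and the leading term of $I$ is $\phi/\psi$. The residue field of $\mathbb L$ has transcendence degree one less than $\mathbb L$. In an extension of valued fields, the transcendence degree of the residue extension is at most that of the extension itself. So the residue field of $\mathbb I$ has transcendence degree at least $\operatorname{trdeg}\mathbb I-1$.

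On the other hand, this residue field consists of functions of degree zero in $z$ that are algebraic over $\C(\tr z^2,\dots,\tr z^N)$. The function $\tr z^2$ is transcendental over the functions of degree zero. Hence the residue field has transcendence degree at most $N-2$, and $\operatorname{trdeg}\mathbb I\le N-1$. \qed

\section{Two examples}\label{sec:ex}

\subsection{The sixth $q$-Painlev\'e system}
The base points of \eqref{eq:qP} are $(-b_{1,2},0)$, $(-b_{3,4},\infty)$, $(0,-b_{5,6})$ and $(\infty,-b_{7,8})$, so its markings are adapted. The curve $D$ is isomorphic to the union of the lines $x=0,\infty$ and $y=0,\infty$. The group $\Lambda\subset\C^*$ is generated by the ratios $b_i/b_j$ with $i,j\le4$ or $i,j\ge5$, and $\nu=q^{\pm4}$.

The bundle $E_{f,g}|_D$ is balanced exactly when $f$ and $g$ are invertible. The first summand in \eqref{eq:monad} trivializes it on the lines $y=0,\infty$, and the second summand trivializes it on the lines $x=0,\infty$. At a corner, the transition matrix from the first trivialization to the second is $-(y-g)(x-f)^{-1}$, where an infinite factor is replaced by $1$. Going through the corners $(\infty,\infty)$, $(\infty,0)$, $(0,0)$, $(0,\infty)$, we obtain
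\[
K=f\cdot(-gf^{-1})\cdot g^{-1}\cdot(-1)=fgf^{-1}g^{-1}.
\]
Every element of $\SL_N$ is a commutator, so Theorems~\ref{thm:main} and~\ref{thm:int} give the following.

\begin{corl}
Let $K\in\SL_N$, and suppose that no product of a nonempty proper subfamily of its eigenvalues lies in $\Lambda$. Then the system \eqref{eq:qP}, restricted to the pairs with $fgf^{-1}g^{-1}$ conjugate to $K$, has a smooth quasi-projective symplectic space of initial conditions. Its dimension exceeds that of the conjugacy class of $K$ by two.

If $q$ is not a root of unity, then every first integral of the unrestricted system \eqref{eq:qP} is algebraic over the functions $\tr(fgf^{-1}g^{-1})^k$, $1\le k\le N-1$.
\end{corl}

For instance, take $K=\diag(\kappa,\dots,\kappa,\kappa^{1-N})$ with $\kappa^N\ne1$. This is the type of constraint that appears in \cite{Kaw20}. The hypothesis becomes $\kappa,\dots,\kappa^{N-1}\notin\Lambda$, and the space has dimension $2N$.

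\subsection{The elliptic system}
Let $X$ be the blow-up of eight points $(x_k,y_k)$ on a smooth biquadratic curve $D=\{w=0\}$. The group $W(E_8^{(1)})$ is generated by the permutations of the points, the exchange of the two coordinates, and one further reflection \cite{KNY17}. The permutations fix $(f,g)$, and the exchange swaps $f$ and $g$. By \eqref{eq:dJ}, the remaining reflection is, up to a M\"obius normalization,
\[
f\mapsto f,\qquad g\mapsto(f-x_1)^{-1}(g-y_2)^{-1}(g-y_1)(f-x_2).
\]
The spectrum of the generalized commutator consists of $N$ points of the elliptic curve $J$. It can be computed as follows.

\begin{prop}
Let $w=\det M$, where $M=M_{00}+M_{10}x+M_{01}y+M_{11}xy$ and $M_{ab}\in\Mat_2$. Let $L_M\in J$ be the cokernel of $M:\cO(-2,-1)^2\to\cO(-1,0)^2$. If $E_{f,g}|_D$ is balanced, then $L_M^{-1}$ belongs to its spectrum if and only if
\begin{equation}\label{eq:ell}
\det\big(M_{00}\otimes1+M_{10}\otimes f+M_{01}\otimes g+M_{11}\otimes gf\big)=0 .
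\end{equation}
All elements of $J$, with at most two exceptions, have the form $L_M$.
\end{prop}

\begin{proof}
The cokernel is a line bundle on the smooth curve $D$ with Euler characteristic zero, so it lies in $J$. Its inverse belongs to the spectrum exactly when $E_{f,g}\otimes L_M$ is not acyclic. The cohomology of this sheaf is computed by the map $M:W_{21}^2\to W_{10}^2$. By \eqref{eq:order}, this map is the matrix in \eqref{eq:ell}.

If $L\in J$ differs from $\cO_D$ and $\cO_D(-1,1)$, then $L$ and $L(1,-1)$ are acyclic. The Beilinson spectral sequence of $L(1,0)$ then gives the required resolution.
\end{proof}

The familiar commutators are degenerate cases of \eqref{eq:ell}. For
\[
M=\begin{pmatrix}1&y\\x&\lambda xy\end{pmatrix}\qquad\text{and}\qquad M=\begin{pmatrix}1&y\\x&xy+\lambda\end{pmatrix},
\]
its left-hand side becomes $\det(\lambda gf-fg)$ and $\det(\lambda-[f,g])$ respectively.

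\section{Open questions}\label{sec:open}
Theorem~\ref{thm:pic} has no restriction on the commutator, but it describes the dynamics only in codimension one. Theorem~\ref{thm:main} excludes the resonant levels, and we do not know which of those admit a separated space of initial conditions. We have not proved that $\cX_V$ is connected. Nor have we proved that it is nonempty for every non-resonant $V$, apart from the case of \eqref{eq:qP}. It is also natural to ask whether every first integral is a rational, and not only an algebraic, function of the spectrum. Finally, it would be interesting to compare the varieties $\cX_V$ with the moduli spaces of linear difference equations in \cite{OR15}, \cite{Rai25}.

\end{document}
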